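\documentclass[12pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\osc}{osc}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}

\title[Hessian integrability for degenerate equations]{Sharp Hessian integrability for fully nonlinear degenerate elliptic equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that viscosity solutions of $|\nabla u|^{\gamma}F(x,D^2u)=f$ with $f\in C^{\gamma}$ have second derivatives in weak $L^{1+1/\gamma}$. This holds for every $\gamma>0$: in the plane for all uniformly elliptic operators with H\"older coefficients, and in any dimension under a Cordes-type condition, which includes the Laplacian. The source may vanish and change sign. The integrability exponent is optimal, and so is the smoothness of $f$: below $C^\gamma$, solutions need not belong to $W^{2,1}$. We also show that the critical set has locally finite $(n-1)$-dimensional measure where $f\neq0$. For general convex or concave operators, we obtain an exponent that is asymptotically optimal as $\gamma\to0$.
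\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The equation
\begin{equation}\label{eq}
|\nabla u|^{\gamma}F(x,D^2u)=f(x)\quad\text{in } B_1\subset\mathbb R^n,\qquad \gamma>0,
\end{equation}
is the basic non-divergence model of a diffusion that switches off on an unknown set, the critical set $\cC(u)=\{\nabla u=0\}$. Its study goes back to Birindelli and Demengel \cite{BD}, and its first order theory is well understood. Imbert and Silvestre \cite{IS} proved $C^{1,\alpha}$ estimates. Ara\'ujo, Ricarte and Teixeira \cite{ART} found the optimal exponent, which is $1/(1+\gamma)$ for concave $F$. Nascimento \cite{Na} then began a Schauder-type theory. She showed that $u$ is smoother at a point where $f$ vanishes to order $\theta$, and twice differentiable there if $\theta>\gamma$ and the point is a local extremum. These pointwise results have since been extended to other degeneracy laws, see e.g.\ \cite{CCM,HJMZ}.

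Much less is known about $D^2u$ as a function. Byun, Kim and Oh \cite{BKO} proved a $W^{1,\delta}$ estimate for $|\nabla u|^\gamma\nabla u$, with a small $\delta>0$, and pointed out the lack of results on the integrability of the Hessian. Estimates of this kind carry a weight that vanishes on $\cC(u)$, exactly where $D^2u$ blows up. Attouchi and Ruosteenoja \cite{AR} obtained $W^{2,2}$ estimates when $F$ is replaced by the normalized $p$-Laplacian, with $p$ close to $2$ and $\gamma$ close to $0$. For general $\gamma$, it does not seem to have been known whether solutions of $|\nabla u|^\gamma\Delta u=f$ with a smooth sign-changing source belong to $W^{2,1}_{loc}$.

Two examples show what can be hoped for. The first is
\begin{equation}\label{ex1}
u(x)=|x_1|^{1+\frac1{1+\gamma}},\qquad |\nabla u|^\gamma\Delta u=\text{constant}>0 .
\end{equation}
Its critical set is a hyperplane, and its Hessian lies in weak $L^{1+1/\gamma}$ but not in $L^{1+1/\gamma}$.

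For the second, let $\phi(t)=\exp(-1/(t(1-t)))$ on $(0,1)$ and $\phi=0$ elsewhere. For large $j$, take adjacent intervals $[t_j,t_j+\ell_j]$ accumulating at $0$, with $\ell_j=1/(j\log^2j)$. Define $u=u(x_1)$ by
\begin{equation}\label{ex2}
u'(x_1)=\sum_j \ell_j\log j\;\phi\Big(\frac{x_1-t_j}{\ell_j}\Big).
\end{equation}
Then $u$ is a $C^1$ viscosity solution of
$$
|\nabla u|^\gamma\Delta u=f:=\sum_j\ell_j^{\gamma}(\log j)^{1+\gamma}(\phi^\gamma\phi')\Big(\frac{x_1-t_j}{\ell_j}\Big),
$$
because it is smooth off $\{x_1=0\}$, where both $\nabla u$ and $f$ vanish. The source belongs to $C^\theta$ for every $\theta<\gamma$. Yet $\sum\ell_j\log j=\infty$, so $D^2u$ is not even a measure.

We show that these are the only obstructions, in the plane for every $F$, and in higher dimensions under a Cordes-type condition:
\begin{equation}\label{slogan}
f\in C^{\gamma}\quad\Longrightarrow\quad D^2u\in L^{1+1/\gamma,\infty}_{loc}.
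\end{equation}
Thus the threshold $\theta=\gamma$, found in \cite{Na} at extremum points, governs the second derivatives in the whole domain. As $\theta$ reaches $\gamma$, the regularity jumps from no $W^{2,1}$ estimate to the best estimate that a constant source allows.

It is useful to compare \eqref{slogan} with two known theories. In dimension one, $u'$ is a root of order $1+\gamma$ of a $C^{1+\gamma}$ function, and \eqref{slogan} is the theorem of Ghisi and Gobbino \cite{GG} on the regularity of roots. For the $p$-Laplacian, where $\gamma=p-2$, Damascelli and Sciunzi \cite{DS} proved for positive sources that $|\nabla u|^{-r}$ is integrable when $r<p-1$, and deduced $W^{2,q}$ estimates; see \cite{ST} for recent work in the divergence setting. The argument of \cite{DS} tests the linearized equation, which is in divergence form. Equation \eqref{eq} has no such form, and neither $F$ nor $f$ need be differentiable.

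The proof has two parts. The first treats a nonvanishing source. Write $\rho=|\nabla u|$ and $\nu=\nabla u/\rho$. If $|\nabla u|^\gamma\Delta u=1$, then off the critical set
$$
\dv\big(\gamma\nu+\rho^\gamma\nabla\rho\big)=\rho^{-1-\gamma}\big(|G|^2+(\gamma-1)|G\nu|^2\big)\ge0,
\qquad G=\rho^\gamma D^2u-\nu\otimes\nu .
$$
The vector field is bounded, and its divergence vanishes on one-dimensional solutions. We construct truncated, nonlinear versions of this field, and they force $\cC(u)$ to have codimension at least one. The construction uses the fact that $D^2u-\Delta u\,I$ is divergence free. This classical identity has been exploited for the $\infty$- and $p$-Laplacians in \cite{KZZ,DPZZ,FPS}.

The second part treats the zeros of $f$ by an induction over dyadic cubes. Here the gain of regularity at vanishing-source points from \cite{Na} supplies the margin needed to reach the endpoint exponent.

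Section \ref{s2} contains the assumptions and the main results. Section \ref{s3} collects pointwise estimates. In Section \ref{s4} we measure the set where the gradient is small, and in Section \ref{s5} we prove the Hessian estimates.

\section{Assumptions, main results and consequences}\label{s2}

Let $n\ge2$. We write $|M|$ for the Frobenius norm of $M\in Sym(n)$. The Pucci operators $\mathcal M^-(M)$ and $\mathcal M^+(M)$ are the infimum and the supremum of $\tr(AM)$ over $\lambda I\le A\le\Lambda I$, where $0<\lambda\le\Lambda$. Throughout, $F(x,0)=0$ and
\begin{equation}\tag{A1}\label{A1}
\mathcal M^-(M-M')\le F(x,M)-F(x,M')\le\mathcal M^+(M-M').
\end{equation}
We also assume that, for some $K\geq 0$ and $\bar\alpha\in(0,1)$,
\begin{equation}\tag{A2}\label{A2}
|F(x,M)-F(y,M)|\le K|x-y|^{\bar\alpha}|M| .
\end{equation}
In addition, one of the following will always hold:
\begin{itemize}
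\item[(H1)] $n=2$;
\item[(H2)] $\Lambda\le(1+\varepsilon_0)\lambda$, for a small constant $\varepsilon_0=\varepsilon_0(n,\gamma)>0$ fixed in the proofs;
\item[(H3)] $F(x,\cdot)$ is convex for every $x$, or concave for every $x$.
\end{itemize}

Sources are continuous, and solutions are viscosity solutions in the usual sense. A constant is \emph{universal} if it depends only on $n,\lambda,\Lambda,K,\bar\alpha$ and $\gamma$. We write $\gamma=k+\alpha$, with $k\ge0$ an integer and $0<\alpha\le1$, and set
$$
C^\gamma:=C^{k,\alpha},\qquad q_\gamma:=1+\frac1\gamma,\qquad
\|g\|_{L^{q,\infty}(U)}:=\sup_{t>0}\,t\,|\{x\in U:|g(x)|>t\}|^{1/q}.
$$

Our main result is the following.

\begin{theorem}\label{T1}
Let $\gamma>0$, and assume \eqref{A1}, \eqref{A2} and either {\rm(H1)} or {\rm(H2)}. Let $u$ be a bounded viscosity solution of \eqref{eq} with $f\in C^\gamma(B_1)$. Then, with $q=q_\gamma$, we have $u\in W^{2,p}_{loc}(B_1)$ for every $1\le p<q$, and
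\begin{equation}\label{main}
\|D^2u\|_{L^{q,\infty}(B_{1/2})}\le C\Big(\|u\|_{L^\infty(B_1)}+\|f\|_{C^\gamma(B_1)}^{\frac1{1+\gamma}}\Big)
\end{equation}
for a universal constant $C$.
\end{theorem}

By \eqref{ex1}, $L^{q_\gamma,\infty}$ cannot be replaced by $L^{q_\gamma}$. By \eqref{ex2}, $C^\gamma$ cannot be replaced by $\bigcap_{\theta<\gamma}C^\theta$. In the range of $\gamma$ considered in \cite{Na} we have $q_\gamma>2$, which gives the next statement. By \eqref{ex1}, it fails for $\gamma=1$.

\begin{corollary}
Under the hypotheses of Theorem \ref{T1}, if $0<\gamma<1$ then $u\in W^{2,2}_{loc}(B_1)$.
\end{corollary}

The second result concerns the critical set, which is the free boundary of the problem. Suppose that $f$ is H\"older continuous, with any exponent. Near a point where $f\neq0$, a rescaling (see \eqref{scale}) reduces matters to
\begin{equation}\tag{N}\label{N}
|\nabla u|\le1,\qquad \mu\le f\le1,\qquad |f(x)-f(y)|\le|x-y|^\theta\qquad\text{in }B_1,
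\end{equation}
for some $\mu,\theta\in(0,1]$.

\begin{theorem}\label{T2}
Assume \eqref{A1}, \eqref{A2} and either {\rm(H1)} or {\rm(H2)}. Let $u$ solve \eqref{eq} and satisfy \eqref{N}. Then, for all $s,r>0$,
\begin{align}
|\{x\in B_{1/2}:|\nabla u(x)|\le s\}|&\le Cs^{1+\gamma},\label{sub}\\
|\{x\in B_{1/2}:\dist(x,\cC(u))\le r\}|&\le Cr.\label{mink}
\end{align}
Moreover $\mathcal H^{n-1}(\cC(u)\cap B_{1/2})\le C$, and $u\in W^{2,1}(B_{1/2})$ with $\|D^2u\|_{L^{q_\gamma,\infty}(B_{1/2})}\le C$. The constant $C$ depends only on $\mu$, $\theta$ and universal parameters.
\end{theorem}

All of these bounds are attained by \eqref{ex1}. The last result covers convex and concave operators with any ellipticity ratio, in any dimension.

\begin{theorem}\label{T3}
Assume \eqref{A1}, \eqref{A2} and {\rm(H3)}. Let $u$ be a bounded viscosity solution of \eqref{eq} with $f\in C^\gamma(B_1)$.
\begin{enumerate}
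\item[(a)] Given $\kappa\in(0,1)$, there is $\gamma_0=\gamma_0(\kappa,n,\lambda,\Lambda,K,\bar\alpha)\in(0,\kappa]$ such that, if $\gamma\le\gamma_0$, the conclusion of Theorem \ref{T1} holds with $q=\kappa q_\gamma$. The constant $C$ depends also on $\kappa$.
\item[(b)] If $F(x,\cdot)$ is concave and $f\ge0$, then for every $\gamma>0$ the conclusion of Theorem \ref{T1} holds with some universal $q>1$.
\end{enumerate}
\end{theorem}

\begin{remark}
We do not know whether one can take $q=q_\gamma$ under (H3) alone when $n\ge3$. Section \ref{s5} shows that it would suffice to prove \eqref{sub} in that setting.
\end{remark}

\section{Pointwise estimates}\label{s3}

\subsection{Scaling and compactness}
Let $B_r(x_0)\subset B_1$ and $\tau\ne0$. If $u$ solves \eqref{eq}, then
\begin{equation}\label{scale}
v(x)=\frac{u(x_0+rx)-u(x_0)}{\tau r^2}\quad\text{solves}\quad
|\nabla v|^\gamma\,\frac{F(x_0+rx,\tau D^2v)}{\tau}=\frac{f(x_0+rx)}{\tau|\tau|^\gamma r^\gamma}
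\end{equation}
in $B_1$. Each of \eqref{A1}, \eqref{A2}, (H1), (H2), (H3) is preserved, with the same constants, by this operation and by locally uniform limits. We use two known estimates.

\smallskip
\noindent\textbf{(R1)} (\cite[Theorem 1]{IS}, \cite[Theorem 3.1]{ART}.) For universal $\alpha_0>0$ and $C$, solutions of \eqref{eq} satisfy
$$
\|u\|_{C^{1,\alpha_0}(B_{1/2})}\le C\big(\|u\|_{L^\infty(B_1)}+\|f\|_{L^\infty(B_1)}^{1/(1+\gamma)}\big).
$$
This also holds for $\gamma=0$, by \cite[Theorem 8.3]{CC}.

\smallskip
\noindent\textbf{(R2)} Under (H1), (H2) or (H3), there is $\alpha_1=\alpha_1(n,\lambda,\Lambda,\bar\alpha)>0$ such that, for $0<\beta\le\alpha_1$, solutions of $F(x,D^2v)=g$ in $B_1$ satisfy
$$
\|v\|_{C^{2,\beta}(B_{1/2})}\le C\big(\|v\|_{L^\infty(B_1)}+\|g\|_{C^{0,\beta}(B_1)}\big),\qquad C=C(n,\lambda,\Lambda,K,\bar\alpha,\beta).
$$
This is Caffarelli's theorem \cite[Theorem 8.1]{CC}, which requires H\"older estimates for the Hessian when the coefficients are frozen. Under (H1) these are due to Nirenberg \cite{Ni}, see \cite[Chapter 4]{FR}. Under (H3) they are the Evans--Krylov theorem \cite[Chapter 6]{CC}. Under (H2) they are the Cordes--Nirenberg estimate: difference quotients satisfy $\mathcal M^-\le0\le\mathcal M^+$ by \cite[Theorem 5.3]{CC}, and for $\varepsilon_0\le\varepsilon(n)$ such functions have interior $C^{1,1/2}$ estimates, by harmonic approximation.

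\smallskip
Since $u\in C^1$, a test function has the same gradient as $u$ at a contact point. Hence $F(x,D^2u)=f|\nabla u|^{-\gamma}$ off $\cC(u)$, and $u$ is $C^2$ there if $f$ is H\"older continuous.

Consider a sequence of solutions, with varying operators, bounded gradients, $u_i(0)=0$ and uniformly convergent bounded sources. By (R1) and stability, a subsequence converges in $C^1_{loc}(B_1)$ to a solution of a limit equation of the same type. We refer to this as \emph{compactness}.

The next lemma and its proof are adapted from \cite[Lemma 6]{IS}.

\begin{lemma}[Cancellation]\label{cut}
Let $b\ge0$ be a constant. If $v\in C^1(B_1)$ satisfies $F(x,D^2v)\le b$ in $B_1\setminus\cC(v)$ in the viscosity sense, then it does so in $B_1$. In particular, solutions of \eqref{eq} with $f\equiv0$ solve $F(x,D^2u)=0$.
\end{lemma}

\begin{proof}
Suppose that a quadratic polynomial $\varphi$ touches $v$ strictly from below at $z$ and that $F(z,D^2\varphi)>b$. Then $\nabla\varphi(z)=0$, and $D^2\varphi$ has a unit eigenvector $e$ with positive eigenvalue. For small $t>0$, the function $v-\varphi-t|(x-z)\cdot e|$ has a local minimum at a point $z_t$, and $z_t\to z$ as $t\to0$. Since $v\in C^1$, we have $(z_t-z)\cdot e\neq0$. So $\varphi+t|(x-z)\cdot e|$ is smooth near $z_t$, and its derivative in the direction $e$ is nonzero there. Thus $F(z_t,D^2\varphi)\le b$, a contradiction for small $t$. For the last assertion, apply this to $u$ and $-u$.
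\end{proof}

\subsection{Growth of the gradient}
The following is a version of the estimates of \cite{ART} (for $\vartheta=0$) and of \cite[Proposition 1]{Na} (for $\vartheta>0$). We include the proof of the form that we need.

\begin{lemma}[Growth]\label{growth}
Let $\vartheta,h\in[0,1]$ and $0<\beta<1$, with $\beta\le\frac{1+\vartheta}{1+\gamma}$. Let $u$ solve \eqref{eq}, with $|\nabla u|\le1$ and $|f(x)|\le\max\{|x|,h\}^\vartheta$. Then
$$
\sup_{B_r}|\nabla u|\le C\big(r^\beta+|\nabla u(0)|\big)\quad\text{for } h\le r\le1,
$$
where $C$ depends only on $\beta$ and universal parameters.
\end{lemma}

\begin{proof}
If $f\equiv0$ and $\nabla u(0)=0$, Lemma \ref{cut} and (R2) give $|\nabla u(x)|\le C_0|x|$ in $B_{1/2}$. Fix $\delta\le1/2$ with $C_0\delta<\delta^\beta$. By compactness there is $\eta\in(0,1)$ such that
\begin{equation}\label{step}
|\nabla u|\le1,\quad |f|\le\eta,\quad|\nabla u(0)|\le\eta\quad\Longrightarrow\quad\sup_{B_\delta}|\nabla u|\le\delta^\beta .
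\end{equation}
Set $L_j=\eta^{-1}\max\{\delta^{j\beta},|\nabla u(0)|\}$. We claim that $|\nabla u|\le L_j$ in $B_{\delta^j}$ as long as $\delta^j\ge h$, which proves the lemma. The claim is clear for $j=0$. If it holds for $j$, apply \eqref{scale} with $r=\delta^j$ and $\tau=L_j\delta^{-j}$. The new source is bounded by $\delta^{j(1+\vartheta)}L_j^{-1-\gamma}\le\eta$. So \eqref{step} gives $|\nabla u|\le\delta^\beta L_j\le L_{j+1}$ in $B_{\delta^{j+1}}$.
\end{proof}

\begin{lemma}[Nondegeneracy]\label{nondeg}
If $u$ solves \eqref{eq} and $f\ge\mu>0$ in $B_r(x)\subset B_1$, then $\sup_{B_r(x)}|\nabla u|^{1+\gamma}\ge\mu r/(4n\Lambda)$.
\end{lemma}

\begin{proof}
Let $s>\sup_{B_r(x)}|\nabla u|$. The function $u(y)-2s|y-x|^2/r$ is smaller than $u(x)$ on $\partial B_{r/2}(x)$, so it has an interior maximum. At that point the equation gives $\mu\le s^\gamma\cdot4n\Lambda s/r$.
\end{proof}

Whenever \eqref{N} is assumed, constants $c,C>0$ may depend on $\mu$ and $\theta$.

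\begin{lemma}\label{point}
Let $u$ solve \eqref{eq} and satisfy \eqref{N}. For $x\in B_{3/4}$ and $y\in B_1$,
\begin{align}
|\nabla u(y)|&\le C\big(|\nabla u(x)|+|x-y|^{\frac1{1+\gamma}}\big),\label{p1}\\
|\nabla u(x)|^\gamma\,|\nabla u(y)-\nabla u(x)|&\le C|x-y| .\label{p2}
\end{align}
In particular $|D^2u|\le C|\nabla u|^{-\gamma}$ in $B_{3/4}\setminus\cC(u)$. Moreover, $|\cC(u)\cap B_{3/4}|=0$.
\end{lemma}

\begin{proof}
Estimate \eqref{p1} is trivial if $|x-y|\ge1/4$. Otherwise it is Lemma \ref{growth} in $B_{1/4}(x)$, with $\vartheta=h=0$.

For \eqref{p2}, let $s=|\nabla u(x)|>0$ and apply \eqref{scale} at $x$ with $r=s^{1+\gamma}/4$ and $\tau=s/r=4s^{-\gamma}$. The new source is $f(x+r\,\cdot)/4$. Also $|\nabla v(0)|=1$, and $|\nabla v|\le C$ by \eqref{p1}. By (R1), $|\nabla v|\ge1/2$ in some ball $B_{2c}$, and then $|D^2v|\le C$ in $B_c$ by (R2). This proves \eqref{p2} when $|x-y|<cr$. When $|x-y|\ge cr$, \eqref{p1} gives
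$$
|\nabla u(y)-\nabla u(x)|\le C|x-y|^{\frac1{1+\gamma}}\le Cs^{-\gamma}|x-y| .
$$

Finally, let $x\in\cC(u)\cap B_{3/4}$ and let $r$ be small. Lemma \ref{nondeg} gives $y\in B_r(x)$ with $|\nabla u(y)|\ge cr^{1/(1+\gamma)}$, and then $\dist(y,\cC(u))\ge cr$ by \eqref{p1}. So $\cC(u)$ has no density points in $B_{3/4}$.
\end{proof}

\section{Size of the critical set}\label{s4}

\subsection{The sharp estimate}
In this subsection $u$ is as in Theorem \ref{T2}. Condition \eqref{N} persists when $\theta$ is lowered, so we assume $\theta\le\min\{\gamma,\bar\alpha\}$. In the open set $\Omega=B_{3/4}\setminus\cC(u)$ we write
$$
\rho=|\nabla u|,\qquad \nu=\frac{\nabla u}{\rho},\qquad M=D^2u,\qquad N=M\nu\cdot\nu,\qquad T=\tr M-N .
$$
A dot denotes the derivative $\rho\,\partial_\rho$. For $0<s\le1$ and $d=2+\gamma$ we use the weights
$$
\omega=\Big(\frac{\rho}{\rho+s}\Big)^{d},\qquad\sigma=\frac{s}{\rho+s},\qquad\text{so that}\quad\dot\omega=d\sigma\omega,\quad\dot\sigma=-\sigma(1-\sigma).
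$$

\begin{lemma}[Divergence inequality]\label{key}
For each $s\in(0,1]$ there is a continuous vector field $Z$ in $\Omega$ such that
\begin{equation}\label{Z}
|Z|\le C\omega\qquad\text{and}\qquad\dv Z\ge\omega\rho^{-1-\gamma}\big(c\,\sigma-C\rho^\theta\big)
\end{equation}
in the sense of distributions in $\Omega$. The constants do not depend on $s$.
\end{lemma}

\begin{proof}
\textbf{Step 1: one-dimensional Hessians.} For $x\in B_{3/4}$ and $0<r<2$, let $f_r$ be the mollification of $f$ at scale $r/8$. Let $F_r$ be obtained by mollifying $F$ at scale $r/8$ in $x$ and at scale $1$ in the matrix variable, and then subtracting the value at the zero matrix. These functions are smooth in all variables, including $r$. The operator $F_r$ satisfies \eqref{A1}, and for $X\in Sym(n)$,
\begin{gather*}
|f_r-f|\le r^\theta,\qquad|F_r(x,X)-F(x,X)|\le C(1+r^\theta|X|),\\
|\nabla_xf_r|\le C/r,\qquad|\nabla_xF_r(x,X)|\le C|X|/r .
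\end{gather*}
For a unit vector $e$, define $m(x,r,e)>0$ by
$$
F_r(x,m\,e\otimes e)=f_r(x)\,r^{-\gamma}.
$$
By ellipticity and implicit differentiation, $m$ is smooth and
\begin{equation}\label{m}
\frac{f_r}{\Lambda r^{\gamma}}\le m\le\frac{f_r}{\lambda r^{\gamma}},\qquad|\nabla_xm|\le\frac{Cm}{r},\qquad|\nabla_em|\le2\Big(\frac\Lambda\lambda-1\Big)m .
\end{equation}
Here $\nabla_e$ is the gradient on the sphere. The last bound holds because $|Ae\cdot e'|\le\Lambda-\lambda$ whenever $\lambda I\le A\le\Lambda I$ and $e,e'$ are orthonormal.

By Lemma \ref{point}, $|M|\le C\rho^{-\gamma}$ in $\Omega$. The equation therefore gives $|F_\rho(x,M)-f_\rho(x)\rho^{-\gamma}|\le C\rho^{\theta-\gamma}$. So for each $x\in\Omega$ and each $e$ there is a matrix $A$ with $\lambda I\le A\le\Lambda I$ and
\begin{equation}\label{lin}
\big|\tr\big(A(M-m(x,\rho,e)\,e\otimes e)\big)\big|\le C\rho^{\theta-\gamma}.
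\end{equation}
From now on $m$ without arguments means $m(x,\rho,\nu)$, and $E:=M-m\,\nu\otimes\nu$.

\smallskip
\textbf{Step 2: the vector field.} We take
$$
Z=\psi(\rho)\,\nu+\chi(x,\nabla u)\,(M-\tr M\,I)\nabla u .
$$
The functions $\psi$ and $\chi=\chi(x,\xi)$ are chosen in Steps 3 and 4. In both cases \eqref{m} shows that they are $C^1$ for $\xi\ne0$, and that
\begin{equation}\label{bounds}
|\psi|+|\dot\psi|\le C\omega,\qquad|\chi|+\rho|\nabla_\xi\chi|+\rho|\nabla_x\chi|\le C\omega\rho^{\gamma-1}.
\end{equation}
Hence $|Z|\le C\omega$. The continuous matrix field $M-\tr M\,I$ is divergence free in the sense of distributions, and $\chi(x,\nabla u)\nabla u\in C^1(\Omega)$. With $V=(M-\tr M\,I)\nu$, it follows that $\dv Z=J+\rho\nabla_x\chi\cdot V$, where
\begin{equation}\label{J}
J=\frac{\psi T+\dot\psi N}{\rho}+\chi\big(|M|^2-(\tr M)^2\big)+\rho\,M\nabla_\xi\chi\cdot V .
\end{equation}
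We have $|\rho\nabla_x\chi\cdot V|\le C\omega/\rho\le C\omega\rho^{\theta-1-\gamma}$. So it suffices to prove the lower bound in \eqref{Z} for $J$.

\smallskip
\textbf{Step 3: the case (H1).} Let $m^\perp=m(x,\rho,\nu^\perp)$ and $E^\perp=M-m^\perp\nu^\perp\otimes\nu^\perp$. Choose
$$
\psi=\omega,\qquad\chi(x,\rho\nu)=\frac1{\rho^2}\int_0^\rho\Big(\frac{\omega(r)}{m(x,r,\nu)}+\frac{\dot\omega(r)}{m(x,r,\nu^\perp)}\Big)dr .
$$
Then $2\chi+\dot\chi=\omega/(\rho m)+\dot\omega/(\rho m^\perp)$. In the plane,
$$
M(M-\tr M\,I)=-\det M\,I,\qquad\det E=\det M-mT,\qquad\det E^\perp=\det M-m^\perp N .
$$
Therefore
$$
J=\frac{\omega T+\dot\omega N}{\rho}-(2\chi+\dot\chi)\det M=-\frac{\omega}{\rho m}\det E-\frac{\dot\omega}{\rho m^\perp}\det E^\perp .
$$
For $B=A^{1/2}EA^{1/2}$ we have $-2\det A\det E=|B|^2-(\tr AE)^2$. So \eqref{lin} gives $-\det E\ge c|E|^2-C\rho^{2\theta-2\gamma}$, and the same holds for $E^\perp$. Also $|E|+|E^\perp|\ge|E-E^\perp|\ge m\ge c\rho^{-\gamma}$. Since $\sigma\le1$, we conclude that
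$$
J\ge c\,\sigma\omega\rho^{\gamma-1}\big(|E|^2+|E^\perp|^2\big)-C\omega\rho^{2\theta-1-\gamma}\ge\omega\rho^{-1-\gamma}(c\,\sigma-C\rho^\theta).
$$

\smallskip
\textbf{Step 4: the case (H2).} Choose
$$
\zeta=\frac{\omega+\dot\omega}{\gamma},\qquad\psi=\omega+\zeta,\qquad\chi=\zeta\chi_0,\qquad\chi_0(x,\rho\nu)=\frac{1+\gamma}{\rho^2}\int_0^\rho\frac{dr}{m(x,r,\nu)} .
$$
In this step, constants implicit in $O(\cdot)$ depend only on $n$ and $\gamma$. We compute $\gamma\dot\zeta=d(d+1)\sigma^2\omega$. Hence
\begin{equation}\label{w}
\frac\omega\gamma\le\zeta=O(\omega),\qquad 0\le\dot\zeta=O(\sigma\omega),\qquad\sigma\omega\le\dot\psi=O(\sigma\omega).
\end{equation}
The definitions also give
\begin{equation}\label{w2}
(1+\gamma)\zeta+\dot\zeta=\psi+\dot\psi,\qquad(\gamma-1)\zeta+\dot\zeta=\omega+\dot\psi-\zeta .
\end{equation}

By \eqref{bounds}, $|J|\le C\omega\rho^{-1-\gamma}$. So the desired bound holds, for large $C$, wherever $\rho^\theta\ge\varepsilon_0\mu/4$. We assume the opposite inequality. Then \eqref{m} gives $m(x,r,\nu)=(1+O(\varepsilon_0))f(x)/(\lambda r^\gamma)$ for $r\le\rho$. Consequently
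$$
\rho m\chi_0=1+O(\varepsilon_0),\qquad\rho m(2\chi_0+\dot\chi_0)=1+\gamma,\qquad|\nabla_e\chi_0|\le2\varepsilon_0\chi_0 ,
$$
where the middle identity is exact. With \eqref{w} and \eqref{w2}, this yields
\begin{equation}\label{chi}
\begin{aligned}
\rho m\chi&=\zeta+O(\varepsilon_0\omega),\\
\rho m(2\chi+\dot\chi)&=\psi+\dot\psi+O(\varepsilon_0\sigma\omega),\\
\rho^2m\nabla_\xi\chi&=(\omega+\dot\psi-\zeta)\nu+O(\varepsilon_0\omega).
\end{aligned}
\end{equation}

Write $G=E/m$, $t=\tr G$ and $z=G\nu\cdot\nu$. Then
$$
N=m(1+z),\qquad T=m(t-z),\qquad V=m(G\nu-t\nu),\qquad V\cdot\nu=-T,
$$
and $|M|^2-(\tr M)^2=m^2(|G|^2-t^2)-2mT$. Substituting in \eqref{J},
\begin{align*}
\frac\rho mJ={}&\big(\psi-\rho m(2\chi+\dot\chi)\big)(t-z)+\dot\psi(1+z)\\
&+\rho m\chi\,(|G|^2-t^2)+G(\rho^2m\nabla_\xi\chi)\cdot(G\nu-t\nu).
\end{align*}
By \eqref{chi}, this is a sum of squares up to an error:
\begin{equation}\label{sos}
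\frac\rho mJ=\dot\psi\,|\nu+G\nu|^2+\omega|G\nu|^2+\zeta\big(|G|^2-|G\nu|^2\big)+R,
\end{equation}
where $R=O\big(\omega(\sigma+|G|)(|t|+\varepsilon_0|G|)\big)$.

Since $|\nu+G\nu|^2+|G\nu|^2\ge1/2$, \eqref{w} shows that the first three terms in \eqref{sos} add up to at least $c_0\omega(\sigma+|G|^2)$, with $c_0=c_0(\gamma)>0$. By \eqref{lin} and (H2), $|t|\le\sqrt n\,\varepsilon_0|G|+C\rho^\theta$. As $|G|\le C$ and $\sigma\le 1$, we get
$$
|R|\le O(\varepsilon_0)\,\omega(\sigma+|G|^2)+C\omega\rho^\theta .
$$
We fix $\varepsilon_0=\varepsilon_0(n,\gamma)$ so small that this $O(\varepsilon_0)$ is at most $c_0/2$. Then $\rho J/m\ge\omega(c_0\sigma/2-C\rho^\theta)$. Since $m$ is comparable to $\rho^{-\gamma}$, the proof is complete.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Take $\varphi\in C_c^\infty(B_{3/4})$ with $0\le\varphi\le1$ and $\varphi=1$ in $B_{1/2}$. Take a smooth $g:\mathbb R\to[0,1]$ with $g=0$ on $(-\infty,1]$ and $g=1$ on $[2,\infty)$. We test \eqref{Z} with $\varphi\,g(\rho/\epsilon)\in C^1_c(\Omega)$. Since $|\nabla\rho|\le C\rho^{-\gamma}$ and $\omega\rho^{-1-\gamma}\le\rho s^{-d}$, we have $|Z\cdot\nabla(g(\rho/\epsilon))|\le C\epsilon s^{-d}$. Letting $\epsilon\to0$ gives
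\begin{equation}\label{int}
I(s):=\int_\Omega\varphi\,\sigma\omega\rho^{-1-\gamma}\,dx\le C+C\int_\Omega\varphi\,\rho^\theta\omega\rho^{-1-\gamma}\,dx .
\end{equation}

Let $\omega_j,\sigma_j,I_j$ correspond to $s=2^{-j}$. Where $\rho\le2^{-j}$ we have $\sigma_j\ge1/2$, so $\rho^\theta\omega_j\le2\cdot2^{-j\theta}\sigma_j\omega_j$. Where $2^{-i-1}<\rho\le2^{-i}$ we have $\sigma_i\omega_i\ge3^{-d}/2$, so $\rho^\theta\omega_j\le C2^{-i\theta}\sigma_i\omega_i$. Hence \eqref{int} implies
$$
I_j\le C+C\sum_{i=0}^j2^{-i\theta}I_i .
$$
We also know that $I_j\le C2^{jd}$. For $j$ larger than a fixed $j_0$, the term $i=j$ can be absorbed on the left. The discrete Gronwall inequality then gives $\sup_jI_j\le C$. Therefore
$$
|\{x\in B_{1/2}:2^{-j-1}<\rho\le2^{-j}\}|\le C2^{-j(1+\gamma)}.
$$
Summing over $j$ and using $|\cC(u)\cap B_{1/2}|=0$, we obtain \eqref{sub}.

Estimate \eqref{mink} follows from \eqref{sub} and \eqref{p1}, and it implies the bound on $\mathcal H^{n-1}$. By \eqref{p2}, the difference quotients of $\nabla u$ are dominated in $B_{1/2}$ by $C|\nabla u|^{-\gamma}$. By \eqref{sub}, this function is bounded in $L^{q_\gamma,\infty}(B_{1/2})$. Since $q_\gamma>1$, the last assertion follows.
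\end{proof}

\subsection{Convex and concave operators}\label{cubes}
We first fix some notation. Let $Q_0$ be the closed cube centered at $0$ with side $1/(4\sqrt n)$, so that $Q_0\subset\overline{B}_{1/8}$. Let $\cG_j(Q)$ be the family of the $2^{jn}$ closed dyadic subcubes of a cube $Q$ of generation $j$, and let $\cG_j=\cG_j(Q_0)$. For $Q\in\cG_j$, let $B_Q$ be the concentric open ball of radius $r_Q=2^{-j}$. The affine map in \eqref{scale} that sends $B_1$ to $B_Q$ sends $Q_0$ to $Q$. Note that $B_Q\subset B_{5/8}$ if $j\ge1$, and $B_Q\subset B_{3/8}$ if $j\ge2$.

\begin{proposition}\label{P1}
Assume {\rm(H3)} and let $\kappa\in(0,1)$. There is $\gamma_0$ as in Theorem \ref{T3}(a) such that, if $\gamma\le\gamma_0$ and $u$ solves \eqref{eq} and satisfies \eqref{N}, then
$$
|\{x\in B_{1/2}:|\nabla u|\le s\}|\le Cs^{\kappa(1+\gamma)}\quad\text{for all }s>0.
$$
\end{proposition}

\begin{proof}
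Put $g_u(Q)=r_Q^{-1}\sup_{B_Q}|\nabla u|$ and $p=2/\alpha_1$. In Steps 1 and 2, constants depend only on $n,\lambda,\Lambda,K,\bar\alpha$. We take $j\ge2$ and write $\delta=2^{-j}$.

\smallskip
\textbf{Step 1.} Suppose that $|\nabla v|\le1$ and $F(x,D^2v)=b$ in $B_1$, for a constant $b\in[0,4n\Lambda]$. We claim that
\begin{equation}\label{s1}
\sum_{Q\in\cG_j,\ Q\cap\cC(v)\neq\emptyset}|Q|\,g_v(Q)^p<C_1\delta|Q_0| .
\end{equation}
Pick $z_Q\in Q\cap\cC(v)$ for each cube in the sum. By (R2), $D^2v$ is bounded in $C^{0,\alpha_1}(B_{1/2})$, so $g_v(Q)\le C(|D^2v(z_Q)|+\delta^{\alpha_1})$.

For $0<t\le C$, let $Y_t$ be the set of points $z_Q$ with $t\le|D^2v(z_Q)|\le2t$. Let $R=ct^{1/\alpha_1}\le1/8$, with $c$ small. If $z\in Y_t$, then in $B_{2R}(z)$ we have $|D^2v|\le3t$ and $|v_{ee}|\ge t/(2\sqrt n)$, for some fixed unit vector $e$. If $\delta\le R$, the cubes with $z_Q\in B_R(z)$ lie in $B_{2R}(z)\cap\{|v_e|\le3t\delta\}$, a set of measure at most $C\delta R^{n-1}$. Cover $Y_t$ by $CR^{-n}$ such balls $B_R(z)$. The cubes with $z_Q\in Y_t$ then have total measure at most $C\delta t^{-1/\alpha_1}$. This bound is trivial if $\delta>R$. Summing over dyadic values $t\le C$, the left side of \eqref{s1} is at most $C\delta^2+C\delta\sum_tt^{1/\alpha_1}\le C\delta$.

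\smallskip
\textbf{Step 2.} For each $j$ there is $\eta\in(0,1)$ with the following property. If $\gamma\le\eta$, and $u$ solves \eqref{eq} with $|\nabla u|\le1$ and $0<\sup f\le(1+\eta)\inf f$, then
\begin{equation}\label{s2e}
\sum_{Q\in\cG_j,\ \min_Q|\nabla u|\le\eta}|Q|\,g_u(Q)^p\le C_1\delta|Q_0| .
\end{equation}
Otherwise there are counterexamples $u_i,F_i,f_i,\gamma_i$ with $\eta_i\to0$ and $u_i(0)=0$. By Lemma \ref{nondeg}, along a subsequence $f_i$ converges uniformly to a constant $b\in[0,4n\Lambda]$. Each $u_i$ also solves
$$
|\nabla u_i|\,F_i(x,D^2u_i)=f_i|\nabla u_i|^{1-\gamma_i},
$$
where the right side is regarded as a given bounded continuous function. So (R1), with exponent $1$, gives a subsequence with $u_i\to v$ in $C^1_{loc}$ and $F_i\to F$.

Since $f_i>0$ and $|\nabla u_i|\le1$, we have $F_i(x,D^2u_i)\ge f_i$ in the viscosity sense. Hence $F(x,D^2v)\ge b$ in $B_1$. Off $\cC(v)$, stability gives $F(x,D^2v)=b$. By Lemma \ref{cut}, this equation holds in all of $B_1$. For large $i$, every cube in \eqref{s2e} meets $\cC(v)$, and $g_{u_i}(Q)\to g_v(Q)$ for each $Q\in\cG_j$. This contradicts \eqref{s1}.

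\smallskip
\textbf{Step 3.} Fix $j$ with $C_1\delta\le\delta^\kappa$, and let $\gamma_0=\min\{\eta,\kappa\}$. By covering and scaling, we may assume that $|\nabla u|\le1$, $f\ge c$ and $\sup f\le(1+\eta)\inf f$ in $B_1$, and it suffices to prove the estimate in $Q_0$. Let $\cL_0=\{Q_0\}$. Let $\cL_{l+1}$ consist of the cubes $Q'\in\cG_j(Q)$, $Q\in\cL_l$, with $\min_{Q'}|\nabla u|\le\eta\sup_{B_Q}|\nabla u|$. We apply \eqref{s2e} in each $B_Q$, after scaling with $\tau=g_u(Q)$, and obtain
$$
\sum_{Q\in\cL_l}|Q|\,g_u(Q)^p\le\delta^{l\kappa}|Q_0| .
$$
By Lemma \ref{nondeg}, $\sup_{B_Q}|\nabla u|\ge cr_Q^{1/(1+\gamma)}$. So $g_u(Q)\ge c$, and the union of $\cL_l$ has measure at most $C\delta^{l\kappa}$. In the rest of $Q_0$ we have $|\nabla u|>c\,\delta^{l/(1+\gamma)}$. The proposition follows.
\end{proof}

\begin{proposition}\label{P2}
Let $F(x,\cdot)$ be concave for every $x$, and let $u$ solve \eqref{eq} and satisfy \eqref{N}. There is $q\in(1,q_\gamma]$, depending only on $\mu$, $\theta$ and universal parameters, such that $|\{x\in B_{1/2}:|\nabla u|\le s\}|\le Cs^{\gamma q}$ for all $s>0$.
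\end{proposition}

\begin{proof}
Let $w=|\nabla u|^{-\gamma}$ and $x_0\in B_{5/8}$. By concavity, there is a matrix $A$ with $\lambda I\le A\le\Lambda I$ and $F(x_0,X)\le\tr(AX)$ for all $X$. Let $r\le r_0$, with $r_0$ small. By \eqref{A2} and Lemma \ref{point},
$$
\tr(AD^2u)\ge(\mu-Cr^{\bar\alpha})w\ge\mu w/2\quad\text{in }B_{2r}(x_0)\setminus\cC(u).
$$
Since $f>0$, no smooth function touches $u$ from above at a critical point. Thus $\tr(AD^2u)\ge0$ in $B_{2r}(x_0)$ in the viscosity sense, so this distribution is a nonnegative measure. We test it with a standard cutoff function. Using \eqref{p2} and the fact that $\cC(u)$ is null, we get, for every $x\in B_r(x_0)$,
$$
\int_{B_r(x_0)}w\,dy\le\frac Cr\int_{B_{2r}(x_0)}|\nabla u(y)-\nabla u(x)|\,dy\le Cr^n\min\{w(x),r^{-1}\}.
$$
So $w$ satisfies the Muckenhoupt $A_1$ condition on small balls. The reverse H\"older inequality \cite{CF} gives $\int_{B_{1/2}}w^q\le C$ for some $q>1$, and we conclude by Chebyshev's inequality.
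\end{proof}

\section{Hessian integrability}\label{s5}

We now allow $f$ to vanish. With the cubes of Section \ref{cubes}, set
$$
a(Q)=\frac1{r_Q}\osc_{B_Q}\nabla u,\qquad
\Phi(Q)=\max\Big\{a(Q),\ \Big(r_Q^{-\gamma}\sup_{B_Q}|f|\Big)^{\frac1{1+\gamma}}\Big\},
$$
where the oscillation is the diameter of the image. Both quantities scale like the Hessian: rescaling a cube to $Q_0$ by \eqref{scale} divides their values on its subcubes by $|\tau|$. Also,
\begin{equation}\label{child}
\Phi(Q')\le2\Phi(Q)\quad\text{for }Q'\in\cG_1(Q).
\end{equation}

\subsection{A splitting lemma}
When $f$ is close to a polynomial, we split $Q_0$ into two kinds of cubes. On the first kind the previous estimates apply. On the second kind $\Phi$ does not grow on average.

\begin{lemma}[Splitting]\label{split}
Assume {\rm(H1)}, {\rm(H2)} or {\rm(H3)}. There is a universal $\eta\in(0,1/2]$ with the following property. Let $u$ solve \eqref{eq} with
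$$
\osc_{B_1}\nabla u\le1,\qquad|f|\le1,\qquad[D^kf]_{C^{0,\alpha}(B_1)}\le\eta .
$$
Then there are an integer $2\le j\le1/\eta$ and a family $\cR\subset\cG_j$ such that:
\begin{enumerate}
\item[(i)] for each $Q\in\cR$, either $|\nabla u|\ge\eta$ in $B_Q$ or $|f|\ge\eta$ in $B_Q$;
\item[(ii)] $\displaystyle\sum_{Q\in\cG_j\setminus\cR}|Q|\max\{\Phi(Q),1\}^{q_\gamma}+\frac12\sum_{Q\in\cR}|Q|\le|Q_0|$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $u_i,F_i,f_i$ are counterexamples, with $\eta_i\to0$ and $u_i(0)=0$. If $|\nabla u_i(0)|\ge2$ we could take $\cR=\cG_2$. Hence $|\nabla u_i|\le3$. By interpolation, $f_i$ is bounded in $C^{k,\alpha}(B_1)$. Along a subsequence, $f_i$ converges uniformly to a polynomial $P$ of degree at most $k$. By compactness, $u_i\to v$ in $C^1_{loc}$, where $|\nabla v|^\gamma F(x,D^2v)=P$.

Let $\Phi_v$ be the quantity $\Phi$ for the pair $(v,P)$. Let $\cR_j$ consist of the cubes $Q\in\cG_j$ such that at least one of $\nabla v$ and $P$ has no zero in $\overline{B_Q}$. It suffices to find $j\ge2$ for which one of the following holds:
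\begin{enumerate}
\item[(I)] inequality (ii) is strict for $\Phi_v$ and $\cR_j$;
\item[(II)] $\Phi_v(Q)<1$ for all $Q\in\cG_j$.
\end{enumerate}
Indeed, $u_i$ then satisfies the conclusion for large $i$, with $\cR=\cR_j$ in case (I) and $\cR=\emptyset$ in case (II). Below, $\delta=2^{-j}$, and constants may depend on $v$ and $P$ but not on $j$.

\smallskip
\textbf{Case 1: $P\not\equiv0$.} Fix $\beta$ with $\frac1{1+\gamma}<\beta<\min\{1,\frac2{1+\gamma}\}$. If $Q\in\cG_j\setminus\cR_j$, then $\overline{B_Q}$ contains a critical point $z$ of $v$ and a zero of $P$. Hence $|P(x)|\le C\max\{|x-z|,\delta\}$ in $B_1$. Lemma \ref{growth}, applied in $B_{1/2}(z)$ with $\vartheta=1$, gives $|\nabla v|\le C\delta^\beta$ in $B_Q$. Since also $|P|\le C\delta$ in $B_Q$, we get $\Phi_v(Q)\le C\delta^{\beta-1}$.

These cubes lie within distance $2\delta$ of the zero set of a nonzero polynomial. So their total measure is at most $C\delta$, see \cite{W}. The first sum in (ii) is therefore at most $C\delta^{1-(1-\beta)q_\gamma}$. This tends to $0$, because $\beta>\frac1{1+\gamma}$. Thus (I) holds for large $j$.

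\smallskip
\textbf{Case 2: $P\equiv0$.} By Lemma \ref{cut} and (R2), $v\in C^2(B_1)$. Moreover $\Phi_v(Q)\le2\sup_{B_Q}|D^2v|$. If $Q_0\subset\cC(v)$, then $D^2v=0$ on $Q_0$, and (II) holds for large $j$.

Otherwise $|Q_0\setminus\cC(v)|>0$. The left side of (ii) is the integral of a step function $h_j$, equal to $1/2$ on the cubes of $\cR_j$ and to $\max\{\Phi_v(Q),1\}^{q_\gamma}$ on each other cube $Q$. The functions $h_j$ are uniformly bounded. They tend to $1/2$ almost everywhere in $Q_0\setminus\cC(v)$. They tend to $1$ almost everywhere in $Q_0\cap\cC(v)$, since $D^2v=0$ almost everywhere on $\cC(v)$. Hence $\lim_j\int_{Q_0} h_j<|Q_0|$, and (I) holds for large $j$.
\end{proof}

\subsection{Proof of Theorems \ref{T1} and \ref{T3}}
By (R1), scaling and covering, we may assume that $|\nabla u|\le1$ and $\|f\|_{C^\gamma}\le1$ in $B_1$, and it suffices to estimate $D^2u$ in $Q_0$. Let $\eta$ be given by Lemma \ref{split}, and let $L=2/\eta$. Fix an integer $l\ge0$ and a number $t>0$, and put
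$$
S=\bigcup\{Q\in\cG_l:a(Q)>t\}.
$$
We will bound $t^q|S|$ independently of $l$ and $t$.

\smallskip
\textbf{Step 1: the cubes of $\cR$.} Let $Q\in\cG_i$, with $l-i>1/\eta$ and $\Phi(Q)>L/2$. Rescale $B_Q$ to $B_1$ by \eqref{scale}, with $\tau=\Phi(Q)$. We get a solution $w$ with source $\tilde f$ such that
$$
\osc_{B_1}\nabla w\le1,\qquad|\tilde f|\le1,\qquad[D^k\tilde f]_{C^{0,\alpha}}\le\Phi(Q)^{-1-\gamma}\le\eta .
$$
This is the only place where we use $k+\alpha=\gamma$. By interpolation, $\tilde f$ is universally bounded in $C^{0,\theta}(B_1)$, with $\theta=\min\{\gamma,1\}$. Lemma \ref{split} provides $j$ and a family that we regard as a subfamily $\cR$ of $\cG_j(Q)$. We claim that
\begin{equation}\label{reg}
t^q|S\cap Q'|\le C_2\,\Phi(Q)^q|Q'|\quad\text{for all }Q'\in\cR,
\end{equation}
where $q\in(1,q_\gamma]$ is the exponent in the theorem being proved.

We work in the rescaled variables, in which $r_{Q'}\ge2^{-1/\eta}$. Let $Q''$ range over the cubes in $Q'$ that come from $\cG_l$. They are proper subcubes of $Q'$, because $l-i>j$. Writing $a_w$ for the quantity $a$ associated with $w$, we must show that the cubes with $a_w(Q'')>t'$ have total measure at most $C(t')^{-q}$, for every $t'>0$.

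Suppose first that $|\nabla w|\ge\eta$ in $B_{Q'}$. There, the bounded function $w-\nabla w(0)\cdot x$ solves a uniformly elliptic equation with the bounded source $\tilde f|\nabla w|^{-\gamma}$. By (R1) with $\gamma=0$, this source satisfies interior H\"older estimates. So (R2) gives $a_w(Q'')\le C$, which suffices.

Otherwise $|\nabla w|\le2$, and $|\tilde f|\ge\eta$ in $B_{Q'}$. Rescale $B_{Q'}$ to $B_1$, with $|\tau|$ a large universal constant and $\tau$ of the same sign as $\tilde f$. The resulting solution $v$ satisfies \eqref{N}, with universal $\mu$ and $\theta$. By \eqref{p2},
$$
a_v(Q'')\le C|\nabla v(x)|^{-\gamma}\quad\text{for every }x\in Q''.
$$
Hence \eqref{reg} follows from the bound $|\{x\in B_{1/2}:|\nabla v|\le s\}|\le Cs^{\gamma q}$. For Theorem \ref{T1}, this bound is \eqref{sub}. For Theorem \ref{T3}(a), it is Proposition \ref{P1}. For Theorem \ref{T3}(b), it is Proposition \ref{P2}, which gives a universal $q$. In that case all the scalings have $\tau>0$, so they preserve concavity.

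\smallskip
\textbf{Step 2: induction on scales.} Let $C_*=\max\{2C_2,2^{q/\eta}\}$ and $\Psi(Q)=\max\{\Phi(Q),L\}$. We prove, by downward induction on $i\le l$, that
\begin{equation}\label{ind}
t^q|S\cap Q|\le C_*\Psi(Q)^q|Q|\quad\text{for all }Q\in\cG_i .
\end{equation}
If $l-i\le1/\eta$, then by \eqref{child} every cube $Q''\in\cG_l$ contained in $Q$ has $a(Q'')\le2^{1/\eta}\Phi(Q)$. This gives \eqref{ind}.

Now let $l-i>1/\eta$. If $\Phi(Q)\le L/2$, then $\Psi=L$ on $Q$ and on each of its children, by \eqref{child}. So \eqref{ind} follows by summing over the children.

If $\Phi(Q)>L/2$, take $j$ and $\cR$ from Step 1. We use \eqref{reg} on the cubes of $\cR$, and the induction hypothesis on the other cubes of $\cG_j(Q)$. Since $\Psi(Q')\le\Psi(Q)\max\{\Phi(Q')/\Phi(Q),1\}$ and $q\le q_\gamma$, we obtain
$$
t^q|S\cap Q|\le C_*\Psi(Q)^q\bigg(\sum_{Q'\in\cG_j(Q)\setminus\cR}|Q'|\max\Big\{\frac{\Phi(Q')}{\Phi(Q)},1\Big\}^{q_\gamma}+\frac12\sum_{Q'\in\cR}|Q'|\bigg).
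$$
By Lemma \ref{split}(ii), the expression in parentheses is at most $|Q|$. This proves \eqref{ind}.

\smallskip
\textbf{Step 3: conclusion.} Since $\Phi(Q_0)\le2$, \eqref{ind} gives $t^q|S|\le C$. Let $e$ be a unit vector and $h=2^{-l-1}$. If $x\in Q\in\cG_l$, then $x$ and $x+he$ lie in $B_Q$, so
$$
\frac{|\nabla u(x+he)-\nabla u(x)|}{h}\le2a(Q).
$$
These difference quotients are therefore bounded in $L^{q,\infty}(Q_0)$, uniformly in $l$. In particular they are bounded in $L^p(Q_0)$ for $1<p<q$. It follows that $u\in W^{2,p}$ in the interior of $Q_0$, and that a subsequence of the quotients converges almost everywhere to $D^2u\,e$. By Fatou's lemma, $\|D^2u\|_{L^{q,\infty}(Q_0)}\le C$. Undoing the normalization gives \eqref{main}. \qed

\end{document}
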